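\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\begin{abstract}
The algebraic matroid of the variety of unit norm tight frames of $r$ vectors in $\R^n$ records which sets of entries determine a generic frame up to finitely many choices. Bernstein, Farnsworth and Rodriguez described its bases for $n=3$. We determine the whole matroid for all $n\ge3$ and $r\ge 2n+Cn^{2/3}$, where $C$ is an absolute constant. The answer is a count of missing entries inside Ferrers diagrams. The count fails for $n+2\le r\le 2n-2$, so our range of lengths is asymptotically optimal. The proof also applies to full spark frames with any prescribed frame operator and norms.
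\end{abstract}

\title{The algebraic matroid of the funtf variety down to redundancy $2+o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A real $n\times r$ matrix $W$ is a \emph{finite unit norm tight frame}, or \emph{funtf}, if its columns have length one and $WW^T=\frac rn I$. Let $X_{n,r}\subseteq\mathbb{C}^{n\times r}$ be the Zariski closure of the set of these matrices. We give a combinatorial formula for the dimension of the generic fiber of every coordinate projection of $X_{n,r}$. It holds as soon as the redundancy $r/n$ exceeds $2+O(n^{-1/3})$, and the constant $2$ cannot be lowered.

The rest of this section reviews earlier work. Section~\ref{sec:basics} translates the problem into linear algebra, and Section~\ref{sec:statement} states the main result (Theorem~\ref{thm:main}). Section~\ref{sec:generic} solves the linear problem for a generic matrix, on which no frame equation is imposed. Section~\ref{sec:tight} shows that imposing the frame equations does not change the answer.

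\subsection{Frame completion}
Bernstein, Farnsworth and Rodriguez posed the following problem \cite[Problem 3.2]{BFR}.

\begin{problem}\label{pr:main}
Describe the algebraic matroid of $X_{n,r}$ combinatorially.
\end{problem}

They encoded the missing entries as the edges of a bipartite graph on the rows and columns. For $r\ge n+2>4$, they proved that the graph of a basis is connected, and that for $n=3$ every connected graph with the right number of edges comes from a basis \cite[Theorem 4.2]{BFR}. They also showed that connectivity is not enough when $n\ge4$.

Li \cite{Li} treated patterns in which every incomplete column misses exactly two entries, and found their fiber dimensions for $n\ge 4$ and $r\ge\binom{n+1}2-1$. Li also observed that rotating two rows gives an additional dependency when $r\le 2n-2$. Our theorem allows all patterns, and it comes within $O(n^{2/3})$ of this obstruction. It does not settle Problem~\ref{pr:main} for shorter frames.

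\subsection{Related matroids and methods}
Without the norm equations, the generic problem is a bipartite restriction of the symmetric power matroid. Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDGGL} showed that this matroid is dual to symmetric matrix completion. Jackson and Tanigawa \cite{JT} computed its rank on complete bipartite graphs, which is the rectangular case of Proposition~\ref{prop:ferrersRank}, and described it in dimension at most five. Our pairing of stresses with flexes comes from rigidity theory, as in \cite{Connelly}. The first step in the proof of Proposition~\ref{prop:closure} is modelled on Schofield's treatment of general quiver representations \cite{Schofield}.

\section{Background on algebraic matroids and frames}\label{sec:basics}

Throughout, $r\ge n+2>4$ and $N:=\binom{n+1}2$. An $n\times r$ matrix has \emph{full spark} if any $n$ of its columns are linearly independent.

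\begin{thm}[{\cite[Theorems 1.4 and 1.6]{CMS}}]\label{thm:CMS}
The variety $X_{n,r}$ is irreducible, and a generic funtf has full spark.
\end{thm}

For $E\subseteq[n]\times[r]$, let $\pi_E$ be the projection of $X_{n,r}$ to the entries in $E$. The set $E$ is \emph{spanning} if the generic fiber of $\pi_E$ is finite. It is a \emph{basis} if moreover $|E|=\dim X_{n,r}$.

\begin{notation}
Matrices carry the inner product $\langle A,B\rangle=\tr AB^T$. The columns of a matrix $V$ are $v_j$ and its row space is $R_V$. The matrices supported in $F\subseteq[n]\times[r]$ form the space $\R^F$. For subspaces $U$ and $Q$, we write $U\otimes Q$ for the matrices with columns in $U$ and rows in $Q$, and $\Pi_U$ for the orthogonal projection onto $U$. We put $x\odot y=xy^T+yx^T$, and $U\odot U'$ is the span of such products. The letter $S$ always denotes a symmetric $n\times n$ matrix, and $D$ a diagonal $r\times r$ matrix with entries $d_j$.
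\end{notation}

For $V,W\in\R^{n\times r}$ define
\[
\sigma(V,W):=VW^T+WV^T=\sum_j v_j\odot w_j,\qquad \cN_W:=\{SW-WD\}.
\]
We call $V$ a \emph{flex} of $W$ if $\sigma(V,W)=0$ and $v_j\cdot w_j=0$ for all $j$. This is equivalent to $V\perp\cN_W$, and also to $W\perp\cN_V$. Let $\nu_W(F)$ be the dimension of the space of flexes of $W$ in $\R^F$.

Let $\cW$ be the set of full spark matrices with a prescribed value of $WW^T$ and prescribed column norms. A matrix with $n+1$ eigenvectors in general position in $\R^n$ is scalar, so $\dim\cN_W=N+r-1$ whenever $W$ has full spark. Hence $\cW$ is a manifold with tangent spaces $\cN_W^\perp$; see also \cite{Strawn}. For funtfs, $\cW$ is Zariski dense in $X_{n,r}$ by Theorem~\ref{thm:CMS}. Therefore $\dim X_{n,r}=nr-N-r+1$ and, with $F$ the complement of $E$,
\begin{equation}\label{eq:fiber}
\dim(\text{generic fiber of }\pi_E)=\min_{W\in\cW}\nu_W(F).
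\end{equation}

We will use the following standard fact several times.

\begin{prop}\label{prop:constRank}
Let $A(t)$ be a smooth family of linear maps of constant rank. If $A(0)v=0$ and $y\perp\im A(0)$, then $\langle y,A'(0)v\rangle=0$.
\end{prop}
\begin{proof}
Extend $v$ to a smooth $v(t)\in\ker A(t)$ and differentiate $\langle y,A(t)v(t)\rangle=0$.
\end{proof}

To \emph{shrink} a manifold is to replace it by a nonempty open subset on which finitely many given smooth families of linear maps have constant rank. Their kernels and images are then vector bundles, so their elements extend to smooth local sections.

\section{From frame completion to Ferrers diagrams}\label{sec:statement}

We regard $H\subseteq[n]\times[r]$ as a bipartite graph whose vertices are the rows and columns that $H$ meets. Let $b(H)$ be its number of columns and $c(H)$ its number of connected components.

\begin{defn}
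A set $\lambda\subseteq[n]\times[r]$ is a \emph{Ferrers diagram} if its rows, viewed as subsets of $[r]$, are totally ordered by inclusion. If their sizes are $\lambda_1\ge\dots\ge\lambda_n$, put
\[
\|\lambda\|:=\sum_{i=1}^n\min(\lambda_i,\,n+1-i).
\]
The \emph{defect} of $F\subseteq[n]\times[r]$ is
\[
\delta(F):=\max\bigl(|H|-\|\lambda\|-b(H)+c(H)\bigr),
\]
taken over all $H\subseteq F$ and all Ferrers diagrams $\lambda\supseteq H$. Both may be empty.
\end{defn}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Assume $r\ge n+2>4$ and
\begin{equation}\label{eq:range}
r\ge\min\left\{2n+Cn^{2/3},\ \binom{n+2}{2}\right\}.
\end{equation}
Let $E\subseteq[n]\times[r]$ have complement $F$. Then the generic fiber of $\pi_E$ has dimension $\delta(F)$. In particular, $E$ is a basis of $X_{n,r}$ if and only if $|F|=N+r-1$ and
\begin{equation}\label{eq:count}
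|H|\le\|\lambda\|+b(H)-c(H)
\end{equation}
for all $H\subseteq F$ and all Ferrers diagrams $\lambda\supseteq H$. These conditions remain necessary without the assumption \eqref{eq:range}.
\end{thm}

When $|F|=N+r-1$, the case $H=F$ of \eqref{eq:count} forces $F$ to be connected and to meet every row and column. This is the necessary condition of \cite{BFR}. The next example, due to Li \cite{Li}, shows that $2n+Cn^{2/3}$ cannot be replaced by $2n-2$.

\begin{example}\label{ex:sharp}
Let $n+2\le r\le 2n-2$ and $F=\{1,2\}\times[r]$. Rotating the first two rows preserves funtfs, so the complement of $F$ is not spanning. Nevertheless $\delta(F)=0$. Indeed, if $H\subseteq F$ has $s$ columns of degree two, then \eqref{eq:count} reads $s+c(H)\le\|\lambda\|$. This is clear for $s=0$. For $s\ge1$ we have $c(H)=1$ and $\|\lambda\|\ge\min(s,n)+\min(s,n-1)\ge s+1$. By Theorem~\ref{thm:generic} below, the sets of defect zero are the independent sets of a matroid of rank $N+r-1$. So $F$ extends to a set of that size which satisfies \eqref{eq:count} and whose complement is not a basis.
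\end{example}

\section{The matroid of a generic matrix}\label{sec:generic}

Let $\rho(H)$ be the maximum of $\dim\sigma(\R^H,W)$, and $\nu(H)$ the minimum of $\nu_W(H)$, over all $W\in\R^{n\times r}$. Call $W$ \emph{generic} if all its minors are nonzero and it attains these values for every $H$. The generic matrices form a nonempty Zariski open set. This section proves that $\nu=\delta$. We treat the equation $\sigma(V,W)=0$ first and the column equations second.

\subsection{Ferrers diagrams}

\begin{prop}\label{prop:ferrersRank}
If $\lambda$ is a Ferrers diagram, then $\rho(\lambda)=\|\lambda\|$.
\end{prop}
\begin{proof}
Relabel so that $\lambda=\{(i,j):j\le\lambda_i\}$, and let $W$ be generic. Put $P_i=\spn(e_1,\dots,e_i)$, $Q_i=\spn(w_1,\dots,w_{\lambda_i})$ and $L_i=\sum_{k\le i}e_k\odot Q_k$. Then $L_n=\sigma(\R^\lambda,W)$ and
\[
P_{i-1}\odot Q_i\subseteq L_{i-1}\subseteq P_{i-1}\odot\R^n.
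\]
Let $0\ne y\in Q_i$. If $e_i\odot y\in L_{i-1}$, the second inclusion gives $y\in P_{i-1}$. Conversely, if $y\in P_{i-1}$, then genericity gives $e_i\in P_{i-1}+Q_i$, so $e_i\odot y\in P_{i-1}\odot Q_i$. Thus $L_i/L_{i-1}\cong Q_i/(Q_i\cap P_{i-1})$, which has dimension $\min(\lambda_i,n+1-i)$.
\end{proof}

\begin{prop}\label{prop:closure}
Suppose that $\sigma(V,W)=0$ for a generic $W$ and a matrix $V$ with support exactly $H$. Then $\rho(H)=\|\lambda\|$ for some Ferrers diagram $\lambda\supseteq H$.
\end{prop}
\begin{proof}
The hypothesis says that deleting one element of $H$ never lowers $\rho$, so it holds for every generic $W$. Put $T=\R^H$. Given $W$ and a subspace $U\subseteq\R^n$, let $Q=\{\eta:W\eta\in U\}$ and $K=T\cap(U\otimes Q)$. Then $\sigma(K,W)\subseteq U\odot U$.

\smallskip
\emph{Step 1: for every generic $W$ there is a $U$ such that}
\begin{equation}\label{eq:U}
\ker\sigma(\cdot,W)|_T\subseteq K\qquad\text{and}\qquad\sigma(K,W)=U\odot U.
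\end{equation}
Call $U$ good if $\ker\sigma(\cdot,W+\theta)|_T\subseteq K$ for all small $\theta\in U\otimes\R^r$. The whole space is good, so there is a minimal good $U$. Suppose that a nonzero $S\in U\odot U$ is orthogonal to $\sigma(K,W)$, and put $U'=U\cap\ker S$. Let $W'=W+\theta'$ with $\theta'\in U'\otimes\R^r$ small. Then $S$ is also orthogonal to $\sigma(K,W')$.

Let $V\in T$ satisfy $\sigma(V,W')=0$. Since $U$ is good, $V\in K$, and for $\theta\in U\otimes\R^r$ the maps $\sigma(\cdot,W'+t\theta)|_K$ have constant rank near $t=0$. Proposition~\ref{prop:constRank} gives $\langle SV,\theta\rangle=0$ for all these $\theta$, so $SV=0$. Hence the columns of $V$ lie in $U'$. So do those of $W'V^T=-VW'^T$, and therefore those of $WV^T$. Thus $U'$ is good, contrary to minimality. This proves \eqref{eq:U}.

Condition \eqref{eq:U} is semialgebraic in $(W,U)$. By semialgebraic choice and generic smoothness \cite{BCR}, we may let $U$ depend smoothly on $W$ in some open set of generic matrices. By \eqref{eq:U}, $K$ has constant dimension there. Fix $W$ in this set, and put $u=\dim U$, $\Pi=\Pi_U$ and $\bar\Pi=I-\Pi$.

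\smallskip
\emph{Step 2: $K$ does not decrease dimensions.} By \eqref{eq:U},
\begin{equation}\label{eq:noSym}
\text{no nonzero element of $U\odot U$ is orthogonal to $VW^T$ for all $V\in K$.}
\end{equation}
For a subspace $A\subseteq U$, put $K(A)=\spn\{V^Ta:V\in K,\ a\in A\}$. Applying \eqref{eq:noSym} to $aa^T$ gives
\begin{equation}\label{eq:expand}
A\cap(WK(A))^\perp=0,\qquad\text{so}\qquad\dim K(A)\ge\dim WK(A)\ge\dim A.
\end{equation}
For the same reason the vectors $VW^Ta$ span a space of dimension at least $\dim A$. Filter a subspace $\Theta\subseteq U^\perp\otimes U$ by a complete flag of $U^\perp$ and apply these bounds to the graded pieces. Writing products of spaces for the spans of products, we obtain
\begin{equation}\label{eq:expand2}
\dim\Theta K\ge\dim\Theta,\qquad\dim\Theta WK^T\ge\dim\Theta.
\end{equation}

\smallskip
\emph{Step 3: the subspaces $A\subseteq U$ with $\dim K(A)=\dim A$ form a chain.} Call them critical, and suppose that $A$ and $A'$ are critical and incomparable. The function $\dim K(\cdot)$ is submodular, so $A_0=A\cap A'$ is critical by \eqref{eq:expand}. Hence $L=(A+A')\cap(WK(A_0))^\perp$ is a complement of $A_0$ in $A+A'$. It is the direct sum of $A_1=A\cap L$ and $A_1'=A'\cap L$, of dimensions $1\le\alpha\le\alpha'$, say. By criticality and \eqref{eq:expand}, the spaces
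\[
B=L\cap(WK(A))^\perp,\qquad B'=L\cap(WK(A'))^\perp
\]
have dimensions $\alpha'$ and $\alpha$. Choose $L_0\subseteq L$ of dimension $2\alpha$ containing $A_1+B'$. Then
\[
\bigl(A_1\otimes(B\cap L_0)\bigr)\oplus\bigl((A_1'\cap L_0)\otimes B'\bigr)\subseteq L_0\otimes L_0
\]
has dimension at least $2\alpha^2>\binom{2\alpha}2$, so it contains a nonzero symmetric matrix. It is orthogonal to $VW^T$ for all $V\in K$, contrary to \eqref{eq:noSym}.

\smallskip
\emph{Step 4: moving $W$.} Let $T_1=\{V\in T:\bar\Pi V\in U^\perp\otimes Q\}$ and $T_2=T\cap(U\otimes\R^r)$. Then $K\subseteq T_2\subseteq T_1$. The map $V\mapsto\bar\Pi\sigma(V,W)$ sends $T_1$ into $U^\perp\otimes U$, and its kernel is $K$ by \eqref{eq:U}. Hence
\begin{equation}\label{eq:T1}
\dim T_1/K\le u(n-u).
\end{equation}
For $\psi\in U^\perp\otimes U$, let a dot denote the derivative in the direction $\dot W=\psi W$. Put $\phi(\psi)=\bar\Pi\dot\Pi\in U^\perp\otimes U$ and $\Theta=\im\phi$. Extend $V\in K$ to a smooth section. Differentiating $V=\Pi V$ gives $\bar\Pi\dot V=\phi(\psi)V$. Thus $\dot V\in T_1$ and
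\[
\Theta K\subseteq M:=\bar\Pi T_1\cong T_1/T_2.
\]
If $\phi(\psi)=0$, then $\dot\Pi=0$ and $\dot V\in T_2$. Differentiating $\bar\Pi WV^T=0$ then gives $\bar\Pi W\dot V^T=-\psi WV^T$. Thus
\[
(\ker\phi)WK^T\subseteq\bar\Pi WT_2^T\cong T_2/K.
\]
By \eqref{eq:expand2}, $\dim T_1/K\ge\dim\Theta+\dim\ker\phi=u(n-u)$. So equality holds here and in \eqref{eq:T1}. It follows that $\dim M=\dim\Theta$ and $U\odot\R^n\subseteq\sigma(T,W)$. Another use of \eqref{eq:expand2} shows that $\Theta$ contains every $\chi\in U^\perp\otimes U$ with $\chi K\subseteq M$.

\smallskip
\emph{Step 5: the diagram.} For each $i$ with $\bar e_i:=\bar\Pi e_i\ne0$, put $A_i=\{a\in U:\bar e_ia^T\in\Theta\}$. Then $\bar e_i\otimes K(A_i)\subseteq M$. If $p$ is the projection onto $\bar e_i^\perp$, then \eqref{eq:expand2} gives
\[
\dim\Theta=\dim M\ge\dim K(A_i)+\dim pM\ge\dim K(A_i)+\dim\Theta-\dim A_i.
\]
So $A_i$ is critical. For $V\in K$ we have $e_ie_i^TV\in T_1$, so $\Pi e_i\in A_i$. Hence $K(A_i)$ contains row $i$ of every $V\in K$.

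Let row $i$ of $\lambda$ be $[r]$ if $e_i\in U$, and otherwise the union of the supports of the vectors in $K(A_i)$. Then $\lambda\supseteq H$, and $\lambda$ is a Ferrers diagram by Step 3.

Let $S\perp\sigma(T,W)$, which means that $X=SW$ vanishes on $H$. By Step 4, $SU=0$, so $X=\bar\Pi X$. In particular row $i$ of $X$ vanishes if $e_i\in U$. Otherwise take $\eta\in K(A_i)$ and $V\in T$ with $\bar\Pi V=\bar e_i\eta^T$. Since $X$ and $V$ have disjoint supports, $0=x_j\cdot v_j=X_{ij}\eta_j$ for every $j$. Thus $X$ vanishes on $\lambda$. Therefore $\rho(H)=\rho(\lambda)=\|\lambda\|$.
\end{proof}

\subsection{Connected components}

\begin{prop}\label{prop:components}
For every $H$ we have $\nu(H)\ge|H|-\rho(H)-b(H)+c(H)$. Equality holds if $H$ is the support of a flex $V$ of a generic matrix.
\end{prop}
\begin{proof}
A \emph{stress} of $W$ is a pair $(S,D)$ such that $SW-WD$ vanishes on $H$, and $d_j=0$ for the columns that miss $H$. Stresses are the linear relations among the $N+b(H)$ equations for a flex in $\R^H$. Each component of $H$ gives a stress, with $S$ and $D$ the diagonal indicator matrices of its rows and its columns. So for generic $W$, the stresses with $D$ constant on each component form a space of dimension $N-\rho(H)+c(H)$. This gives the inequality. For equality we need one generic $W$ with no other stress. We look for it in $\cN_V^\perp$, where the generic matrices form a nonempty open set.

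Let $(S,D)$ be a stress of such a $W$. Proposition~\ref{prop:constRank} gives $SV=VD$. Suppose that $D$ takes $t\ge2$ values $s_1,\dots,s_t$ on a component $H_0$, dividing its columns into $t$ classes. The spaces $U_\alpha=\spn\{v_j:j\text{ in class }\alpha\}$ lie in distinct eigenspaces of $S$, so they are mutually orthogonal. There are finitely many partitions with this orthogonality property. It suffices to show that each of them arises only for $W$ in a null set of $\cN_V^\perp$. Fix one, and put $U=\bigoplus_\alpha U_\alpha$.

For a row $i$ of $H_0$, put $y_i=\Pi_Ue_i$, $y_{i\alpha}=\Pi_{U_\alpha}e_i$ and
\[
\omega_i=(y_{i\alpha}y_{i\beta}^T)_{\alpha<\beta}\in\mathcal O:=\bigoplus_{\alpha<\beta}U_\alpha\otimes U_\beta.
\]
We claim, by induction on $t$, that the $\omega_i$ span at least $t-1$ dimensions. The claim is trivial for $t=1$. Note that $y_{i\alpha}\ne0$ exactly when row $i$ of $H_0$ meets class $\alpha$. So for $t\ge2$ some $\omega_i$ is nonzero, by connectivity. Also $\sum_i\omega_i=0$, since $\sum_iy_iy_i^T=\Pi_U$. Among the nonzero $\omega_i$, choose a relation $\sum_{i\in\Gamma}\gamma_i\omega_i=0$ with all $\gamma_i>0$ and $\Gamma\ne\emptyset$ minimal. By minimality these $\omega_i$ span $|\Gamma|-1$ dimensions. Suppose that the rows in $\Gamma$ meet $k\ge2$ classes. The matrix $\sum_{i\in\Gamma}\gamma_iy_iy_i^T$ is block diagonal with $k$ nonzero blocks, so $|\Gamma|\ge k$. Merging these $k$ classes amounts to a projection of $\mathcal O$ that kills the $\omega_i$ with $i\in\Gamma$. By induction the span of all $\omega_i$ has dimension at least $(k-1)+(t-k)$, as claimed.

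The matrix $B=VW^T$ is skew, and $(SW-WD)V^T=BS-SB$. The left side has zero diagonal, because $SW-WD$ and $V$ have disjoint supports. The columns of $V$ outside $H_0$ vanish on the rows of $H_0$, so for each row $i$ of $H_0$ this says
\begin{equation}\label{eq:B}
\sum_{\alpha<\beta}(s_\beta-s_\alpha)\,y_{i\alpha}^TBy_{i\beta}=0.
\end{equation}
For fixed distinct $s_\alpha$, the claim shows that \eqref{eq:B} imposes at least $t-1$ independent linear conditions on the component of $B$ in $\mathcal O$. Up to translation and scaling, the $s_\alpha$ depend on $t-2$ parameters. So this component lies in a null set of $\mathcal O$.

It remains to see that the linear map $\cN_V^\perp\to\mathcal O$ taking $W$ to this component is onto. Let $B'\in U\otimes U$ be skew with zero diagonal blocks. The sum $G_\alpha$ of the $v_jv_j^T$ over class $\alpha$ is invertible on $U_\alpha$. Put $w_j'=B'^TG_\alpha^{-1}v_j$ for $j$ in class $\alpha$, and $w_j'=0$ outside $H_0$. Then $VW'^T=B'$ and $w'_j\perp v_j$. So $W'\in\cN_V^\perp$, and it has the required image.
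\end{proof}

\begin{thm}\label{thm:generic}
For every $F\subseteq[n]\times[r]$ we have $\nu(F)=\delta(F)$.
\end{thm}
\begin{proof}
If $H\subseteq F\cap\lambda$, then $\nu(F)\ge\nu(H)$ and $\rho(H)\le\|\lambda\|$. So $\nu(F)\ge\delta(F)$ by Proposition~\ref{prop:components}. Now fix a generic $W$, and let $H$ be the largest support of a flex in $\R^F$. Then $\nu(F)=\nu(H)$. By Propositions~\ref{prop:closure} and~\ref{prop:components}, this equals $|H|-\|\lambda\|-b(H)+c(H)$ for some Ferrers diagram $\lambda\supseteq H$.
\end{proof}

\begin{example}
The maximizing $H$ in this proof has no vertex of degree one, since the numbers $V_{ij}W_{ij}$ have zero row and column sums. If $H$ has $a$ rows and $b$ columns, it follows that $\lambda_2\ge b$ and $\lambda_a\ge2$. Inequality \eqref{eq:count} says that the cycle space of $H$ has dimension at most $\|\lambda\|-a$. Suppose that $F$ has $N+r-1$ edges and connects all rows and columns. Then this dimension is at most $\min\{\binom n2,(a-1)(b-1)\}$. For $n=3$ no violation is possible, in agreement with \cite{BFR}. For $n=4$ the only violations are the complete graphs with $(a,b)=(2,7)$ and $(4,3)$. So for $r\ge15$, the complements of the bases of $X_{4,r}$ are the connected spanning graphs with $r+9$ edges that contain neither of these two.
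\end{example}

\section{From generic matrices to tight frames}\label{sec:tight}

In this section $\cW$ is any nonempty manifold of full spark matrices with prescribed $WW^T$ and prescribed column norms.

\begin{thm}\label{thm:transfer}
If $C$ is large enough and \eqref{eq:range} holds, then $\min_{W\in\cW}\nu_W(F)=\nu(F)$ for all $F$.
\end{thm}

Theorem~\ref{thm:main} follows from this, \eqref{eq:fiber} and Theorem~\ref{thm:generic}. Its last sentence uses only $\nu_W\ge\nu$.

\subsection{Fixing a flex}
The idea is to hold a flex fixed and let the frame vary. The next proposition supplies the transversality needed to move the frame off $\cW$ without losing the flex.

\begin{prop}\label{prop:key}
Assume \eqref{eq:range} with $C$ large enough. Let $V\in\R^{n\times r}$ have at most $N$ nonzero columns. Let $Z\subseteq\cW$ be a nonempty submanifold with $T_WZ=(\cN_V+\cN_W)^\perp$ for all $W\in Z$. Then for some $W\in Z$, the only $X\in\cN_V\cap\cN_W$ with $x_j\cdot w_j=0$ for all $j$ is $X=0$.
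\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:transfer} from Proposition~\ref{prop:key}]
Any $F$ can be made to satisfy $\nu=0$ by deleting $\nu(F)$ elements. So it suffices to show that $\nu(F)>0$ whenever $\nu_W(F)>0$ for all $W\in\cW$. We may take $F$ minimal with the latter property. Then $\nu_W(F)=1$ on a nonempty open subset of $\cW$.

Over this subset, let $\mathcal I$ be the manifold of pairs $(W,V)$ with $V\in\R^F$ a nonzero flex of $W$. It has dimension $\dim\cW+1$, so its tangent spaces are cut out by the linearized flex equations. Each linear relation among the traceless matrices $v_j\odot w_j$ gives a flex $VD\in\R^F$, which must be a multiple of $V$. Hence $V$ has at most $N$ nonzero columns.

For invertible diagonal $\Lambda$, let $\tau(W,V,\Lambda)=V\Lambda$. The rank of $d\tau$ does not depend on $\Lambda$. Shrink $\mathcal I$ so that this rank, the rank of $(W,V)\mapsto V$, and $\dim\cN_V$ are constant. The fibers of $(W,V)\mapsto V$ then satisfy the hypotheses of Proposition~\ref{prop:key}. Let $(W,V)$ satisfy its conclusion.

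The map $\tau$ sends a neighborhood of $(W,V,I)$ onto a submanifold $\mathcal V$ of $\R^F\setminus\{0\}$. Since $\cN_{V'\Lambda}=\cN_{V'}\Lambda$, the set
\[
\mathcal J=\{(W',V'):V'\in\mathcal V,\ W'\in\cN_{V'}^\perp\}
\]
is a vector bundle over $\mathcal V$. It contains $(W'\Lambda^{-1},V'\Lambda)$ for all $(W',V')\in\mathcal I$ near $(W,V)$ and all $\Lambda$ near $I$. So the differential at $(W,V)$ of the projection $(W',V')\mapsto W'$ has image containing
\[
\cN_V^\perp+\cN_W^\perp+\{WD\}.
\]
By Proposition~\ref{prop:key} this sum is $\R^{n\times r}$. Thus all matrices near $W$ have a nonzero flex in $\R^F$, and $\nu(F)>0$.
\end{proof}

Proposition~\ref{prop:key} is immediate if $r\ge\binom{n+2}2=N+n+1$. In that case $X=SW-WD\in\cN_V$ has $n+1$ zero columns, so $S$ is scalar, and $x_j\cdot w_j=0$ gives $X=0$.

From now on we fix $V$ and $Z$ as in the proposition and assume $2n+Cn^{2/3}\le r\le N+n$. Put
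\[
m=r-n,\qquad g=r-2n,\qquad h=r^{1/3}.
\]
Since $Cn^{2/3}\le r\le2n^2$, both $n$ and $n/h$ tend to infinity with $C$. So does $g/h^2$, as one sees by separating the cases $r\le4n$ and $r>4n$. All constants implied by $O(\cdot)$ are absolute and independent of $C$. Choosing $C$ last, we may assume that $r/g\le h$, that every $O(h)$ below is less than $n/2$, and that every $O(h^2)$ is less than $g/4$.

\subsection{Multipliers of small rank}
At a point $W\in Z$, put
\[
\cK=\cN_V+\cN_W,\qquad\cK_0=\{SV+S'W\},\qquad\cT=\cK^\perp=T_WZ,\qquad\cT_0=\cK_0^\perp.
\]
Thus $\cT_0$ consists of the $\theta$ for which $\theta V^T$ and $\theta W^T$ are skew, and
\begin{equation}\label{eq:2r}
\cT\subseteq\cT_0,\qquad\dim\cT_0/\cT\le2r.
\end{equation}
We will improve $2r$ to about $r$ after projecting to a few rows and columns.

A \emph{multiplier} of $Y\in\cK$ is a pair $(S,D)$ with $Y-(SW-WD)\in\cN_V$. Its quadratic form is $q(\theta)=\langle S\theta-\theta D,\theta\rangle$. Subtracting a multiple of $(I,I)$ changes neither $SW-WD$ nor $q$. Suppose that $Y$, $S$ and $D$ vary smoothly on $Z$, and let a dot denote the derivative along $\theta\in\cT$. Because $\cN_V$ is fixed,
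\begin{equation}\label{eq:derivative}
\dot Y-(S\theta-\theta D)\in\cK,\qquad\text{and so}\qquad q(\theta)=\langle\dot Y,\theta\rangle.
\end{equation}

\begin{prop}\label{prop:small}
Let $U\subseteq\R^n$ and $R'\subseteq\R^r$ have dimensions $O(h)$ and $O(h^2)$. Suppose that the form $q$ of a pair $(S,D)$ vanishes on $\cT\cap(U^\perp\otimes R'^\perp)$. Then, after subtracting a multiple of $(I,I)$, we have $\rank S=O(h)$ and $\rank D=O(h^2)$.
\end{prop}
\begin{proof}
The space $\cE=(R_V+R_W+R')^\perp$ has dimension at least $g/2$, and $U^\perp\otimes\cE\subseteq\cT_0$. By \eqref{eq:2r}, $q$ has rank at most $4r$ on $U^\perp\otimes\cE$. Its eigenvalues there are the differences $s_i-t_l$, where $s_i$ and $t_l$ are the eigenvalues of the forms $S|_{U^\perp}$ and $D|_\cE$. So some $t_l$ differs from at most $8r/g$ of the $s_i$. After subtracting $t_l(I,I)$ we have $\rank S\le 8h+2\dim U=O(h)$.

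Put $U'=U+\im S$ and $n'=n-\dim U'\ge n/2$. The space $\cG=(R_W+R'+V^TU')^\perp$ has codimension $O(h^2)$ in $\ker W$, and $V\cG\subseteq U'^\perp$. Suppose that $D$ is definite on a subspace $\cG'\subseteq\cG$ of dimension $p$, and put $\mu=\dim V\cG'\le p$. The map $\sigma(\cdot,V)$ sends $U'^\perp\otimes\cG'$ into $U'^\perp\odot V\cG'$, which has dimension $n'\mu-\binom\mu2$. Its kernel lies in $\cT_0$, and $q$ is definite on it. By \eqref{eq:2r},
\[
n'(p-\mu)+\binom\mu2\le2r.
\]
As $r\le2n^2$, this gives $p=O(\sqrt r)$. Hence the form $D$ has rank $O(h^2)$ on $\cG$, and so also on $\ker W$.

Let $D$ have $s$ nonzero entries. By full spark, the projection of $\ker W$ to these $s$ coordinates has dimension $\min(s,m)$. So $D$ has rank at least $\min(s,2m-s)\ge\min(s,g)$ on $\ker W$. Therefore $s=O(h^2)$.
\end{proof}

\begin{prop}\label{prop:loss}
Let $U\subseteq\R^n$ vary smoothly on $Z$ and have dimension $O(h)$. Let $J\subseteq[r]$ have size $O(h^2)$, and put $\cF=U\otimes\R^r+\R^n\otimes\R^J$. After shrinking $Z$, the following hold at every point.
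\begin{enumerate}
\item There are $U_1\supseteq U$ of dimension $O(h)$ and $J_1\subseteq[r]$ of size $O(h^2)$ such that every multiplier $(S,D)$ of every $Y\in\cK\cap\cF$, after subtracting a multiple of $(I,I)$, has $SU_1^\perp\subseteq U_1$ and $d_j=0$ for $j\notin J_1$.
\item $\dim\Pi_\cF\cT_0/\Pi_\cF\cT\le r+O(h^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Shrink $Z$ so that the triples $(Y,S,D)$ in (1) form a vector bundle, and extend a given triple to a smooth section. The matrix $(I-\Pi_U)Y$ is supported on the columns $J$, and so is its derivative $(I-\Pi_U)\dot Y-\dot\Pi_UY$. Hence $\dot Y\perp U^\perp\otimes R'^\perp$, where $R'=R_Y+\R^J$ has dimension $O(h^2)$. By \eqref{eq:derivative}, Proposition~\ref{prop:small} applies.

Call a multiplier normalized if $\rank D<r/2$. We have shown that each multiplier in (1) has a unique normalization, and that it satisfies $\rank S=O(h)$ and $\rank D=O(h^2)<r/4$. So the normalized multipliers form a linear space. Let $J_1$ be the largest support of a $D$ in this space. Let $S_1$ have the largest rank of an $S$ in it, and put $U_1=U+\im S_1$. Proposition~\ref{prop:constRank} for $S_1+tS$ gives $S\ker S_1\subseteq\im S_1$. This proves (1).

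The dimension in (2) equals $\dim(\cK\cap\cF)-\dim(\cK_0\cap\cF)$. By (1), every element of $\cK\cap\cF$ is congruent modulo $\cK_0$ to some $VD'+WD$ with $D$ supported on $J_1$. So this dimension is at most $r+|J_1|$.
\end{proof}

\subsection{Rows shared by the frame and the flex}
Combinations of the rows of $W$ that lie in the row space of $V$ occur in Example~\ref{ex:sharp}. We now show that each of them uses about $m$ of the dimensions allowed by Proposition~\ref{prop:loss}.

\begin{prop}\label{prop:shared}
Let $J\subseteq[r]$ have size $O(h^2)$, and put $R=R_V+\R^J$ and $P=\{p\in\R^n:W^Tp\in R\}$. After shrinking $Z$, the space $P$ has constant dimension $\kappa=O(h)$, and
\[
\dim\Pi_P\cT_0/\Pi_P\cT\ge\kappa\,(m-O(h^2)).
\]
\end{prop}
\begin{proof}
Let $u=\rank V$ and $L=\{\xi:V^T\xi\in R_W\}$. Define $\beta:L\to P$ by $V^T\xi=W^T\beta(\xi)$. Its kernel is $\ker V^T$. Shrink $Z$ so that $P$, $L$ and $P\cap L$ have constant dimensions, and put $\omega=\dim P\cap L$. For a smooth section $p$ of $P$ and $\theta\in\cT$, we have
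\begin{equation}\label{eq:persist}
\theta^Tp+W^T\dot p\in R.
\end{equation}
The space $\cE=(R+R_W)^\perp$ has dimension at least $g-|J|$. By \eqref{eq:persist}, $P\otimes\cE\subseteq\cK$. Also $P\otimes\cE\subseteq\cT_0$, so \eqref{eq:2r} gives $\kappa\le4r/g=O(h)$. Apply Proposition~\ref{prop:loss}(1) to $\cF=P\otimes\R^r$ to obtain $U_1$ and $J_1$.

\smallskip
\emph{Step 1: for each section $p$, the vectors $\dot p$ span $O(h)$ dimensions as $\theta$ ranges over $\cT$.} Otherwise there are $\theta_1,\dots,\theta_k\in\cT$, with $k=\lceil h\rceil$, such that the corresponding $\dot p$ have independent projections $a_1,\dots,a_k$ to $U_1^\perp$. Let $A$ be the span of the $a_l$. For $\eta\in\cE$, extend $p\eta^T$ to a smooth section of $P\otimes\cE$ and choose a smooth multiplier $(S,D)$, normalized at the given point. By \eqref{eq:derivative} along $\theta_l$,
\begin{equation}\label{eq:pin}
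\dot p\,\eta^T+p\,\dot\eta^T-S\theta_l+\theta_lD\in\cK.
\end{equation}
Let $\cE'$ consist of the $\zeta\in\cE$ that vanish on $J_1$ and satisfy $\theta_l\zeta\in U_1^\perp$ for all $l$. It has codimension $O(h^2)$ in $\cE$, so $\dim\cE'\ge g/2$. The last three terms of \eqref{eq:pin} are orthogonal to $A\otimes\cE'$. So an element of $\cT\cap(A\otimes\cE')$ is orthogonal to every $a_l\eta^T$, and is therefore zero. But $A\otimes\cE'\subseteq\cT_0$ has dimension at least $hg/2>2r$, contrary to \eqref{eq:2r}.

\smallskip
\emph{Step 2: an upper bound for $\Pi_P\cT$.} Let $p\in P$. By \eqref{eq:persist} and Step 1, the vectors $\theta^Tp$ span $O(h^2)$ dimensions modulo $R_V$. Now let $\xi$ be a section of $P\cap L$ and $p=\beta(\xi)$. Differentiating $V^T\xi=W^Tp$ gives $\theta^Tp=V^T\dot\xi-W^T\dot p$, and these vectors span $O(h)$ dimensions by Step 1. Since $\theta V^T$ and $\theta W^T$ are skew,
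\[
V\theta^T\xi=-\theta V^T\xi=-\theta W^Tp=W\theta^Tp.
\]
As $V$ is injective on $R_V$, the vectors $\theta^T\xi$ span only $O(h^2)$ dimensions in all. Using a basis of $P$ that extends a basis of $P\cap L$, we obtain
\begin{equation}\label{eq:upper}
\dim\Pi_P\cT\le(\kappa-\omega)u+\kappa\,O(h^2).
\end{equation}

\smallskip
\emph{Step 3: a lower bound for $\Pi_P\cT_0$.} Let $Y=SV+S'W$ lie in $P\otimes\R^r$. For $a\perp P$ we have $V^TSa=-W^TS'a$, so $Sa\in L$ and $S'a=-\beta(Sa)$. By symmetry, $S$ maps $L^\perp$ into $P$. Hence $S$ maps $(L+P)^\perp$ into $P\cap L$, and determines $S'$ there. Decompose orthogonally
\[
\R^n=\ker V^T\oplus(L+P)^\perp\oplus L',\qquad\dim L'\le2\kappa.
\]
Then $Y=\Pi_PSV+\Pi_PS'W$ is determined by $\Pi_PS'$ on the first summand, by $S$ on the second, and by $\Pi_PS$ and $\Pi_PS'$ on the third. So $\cK_0\cap(P\otimes\R^r)$ has dimension at most $\kappa(n-u)+\omega u+4\kappa^2$, and
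\[
\dim\Pi_P\cT_0\ge\kappa r-\kappa(n-u)-\omega u-4\kappa^2.
\]
Subtracting \eqref{eq:upper} proves the proposition.
\end{proof}

\subsection{The final count}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that the conclusion fails at every point. After shrinking $Z$, there is a smooth nonzero section $X=SW-WD\in\cN_V$ with $x_j\cdot w_j=0$ for all $j$. The pair $(S,D)$ is a multiplier of $Y=0$, so its form $q$ vanishes on $\cT$ by \eqref{eq:derivative}. By Proposition~\ref{prop:small} and further shrinking, we may assume that $S$ has constant rank $O(h)$ and that $D$ has a constant support $J$ of size $O(h^2)$.

We have $w_j^TSw_j=d_j\|w_j\|^2$ for all $j$, so $S\ne0$. The quadric $S$ contains the columns outside $J$, and there are more than $2n-2$ of them. By full spark they do not lie in two hyperplanes. Hence $\rank S\ge3$, and $S$ is definite on some two-dimensional subspace of $\im S$.

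Let $R$, $P$ and $\kappa$ be as in Proposition~\ref{prop:shared}. Then $S$ is definite on a subspace $A\subseteq\im S\cap P^\perp$ of dimension $\max(0,2-\kappa)$. Put
\[
U=P+\im S,\qquad\cF=U\otimes\R^r+\R^n\otimes\R^J,\qquad\cG=\{\eta\in R^\perp:W\eta\perp U\}.
\]
We have $\dim\cG\ge m-O(h^2)$.

We claim that $A\otimes\cG\subseteq\Pi_\cF\cT_0$. Let $a\in A$ and $\eta\in\cG$. Since $WR^\perp=P^\perp$, there is $\zeta\in R^\perp$ with $W\zeta=a$. The matrix
\[
\theta=W(\zeta\eta^T-\eta\zeta^T)=a\eta^T-(W\eta)\zeta^T
\]
has $\theta W^T$ skew and $\theta V^T=0$, so it lies in $\cT_0$. Its first term is in $\cF$ and its second is in $\cF^\perp$. This proves the claim.

The self-adjoint map $\theta\mapsto S\theta-\theta D$ kills $\cF^\perp$, so $q$ vanishes on $\Pi_\cF\cT$. But $q$ is definite on $A\otimes\cG$. Therefore $A\otimes\cG$ injects into $\Pi_\cF\cT_0/\Pi_\cF\cT$. Since $A\perp P$, it lies in the kernel of the surjection from this quotient onto $\Pi_P\cT_0/\Pi_P\cT$. Propositions~\ref{prop:loss}(2) and~\ref{prop:shared} now give
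\[
r+O(h^2)\ \ge\ \dim\Pi_\cF\cT_0/\Pi_\cF\cT\ \ge\ (\kappa+\dim A)\,(m-O(h^2))\ \ge\ 2m-O(h^2).
\]
As $2m-r=g$, we get $g=O(h^2)$. This is false for large $C$.
\end{proof}

The last comparison, of $2m$ with $r$, locates the threshold at $r\approx2n$, where Example~\ref{ex:sharp} stops. Our error terms do not decide the lengths in between.

\begin{problem}
Does the conclusion of Theorem~\ref{thm:main} hold for all $r\ge2n-1$? What replaces it when $n+2\le r\le2n-2$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{BFR}
D.~I. Bernstein, C.~Farnsworth, and J.~I. Rodriguez.
\newblock The algebraic matroid of the finite unit norm tight frame (funtf) variety.
\newblock {\em J. Pure Appl. Algebra}, 224(8), 2020. arXiv:1812.10353.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real algebraic geometry}.
\newblock Springer, 1998.

\bibitem{BDGGL}
J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi, and M.~Larson.
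\newblock Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes.
\newblock {\em Combinatorica}, 46, Article 15, 2026.

\bibitem{CMS}
J.~Cahill, D.~G. Mixon, and N.~Strawn.
\newblock Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 1(1):38--72, 2017.

\bibitem{Connelly}
R.~Connelly.
\newblock Generic global rigidity.
\newblock {\em Discrete Comput. Geom.}, 33(4):549--563, 2005.

\bibitem{JT}
B.~Jackson and S.~Tanigawa.
\newblock Symmetric tensor matroids, dual rigidity matroids, and the maximality conjecture.
\newblock arXiv:2503.14780, 2025.

\bibitem{Li}
D.~Li.
\newblock Rank stabilization for sparse coordinate completion of unit-norm tight frames.
\newblock arXiv:2609.33388, 2026.

\bibitem{Schofield}
A.~Schofield.
\newblock General representations of quivers.
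\newblock {\em Proc. London Math. Soc. (3)}, 65(1):46--64, 1992.

\bibitem{Strawn}
N.~Strawn.
\newblock Finite frame varieties: nonsingular points, tangent spaces, and explicit local parameterizations.
\newblock {\em J. Fourier Anal. Appl.}, 17(5):821--853, 2011.

\end{thebibliography}
\end{document}
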